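\documentclass[letterpaper,11pt]{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\STAT}{\mathit{STAT}}
\newcommand{\fr}{f_{ratio}}
\newcommand{\algbox}[1]{\par\vspace{0.2cm}\noindent\fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\vspace{0.2cm}}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\vspace{4mm}}

\title{\bf Optimal Algorithms for Online Submodular Function Maximization under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

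\begin{document}
\maketitle

\begin{abstract}
A matroid on $m$ elements is known in advance, and $n$ submodular functions on these elements arrive one by one. An online algorithm holds an independent set, which it may enlarge but never shrink, and each function pays its value on the set held in its round. The benchmark is the best fixed independent set. Buchbinder, Naor, Ravi and Singh gave an $O(\log^2 n\log m\log \fr)$-competitive algorithm for weighted matroid rank functions, where $\fr$ measures the range of the weights. They left general monotone submodular functions open.

We determine the optimal competitive ratio up to an absolute constant, for every matroid and the whole range of parameters. Let $k\ge 2$ be the number of independent sets needed to cover the matroid, let $\rho$ bound the singleton values, and let $\Lambda=\log(2+n\rho/\log k)$. The optimal ratio is $\Theta(\min\{n,\Lambda\log(1+k/\Lambda)\})$. It is attained in polynomial time for all non-negative integer-valued submodular functions, monotone or not, and for all weighted rank functions with non-zero weights in $[1,\rho]$. The lower bound uses only linear functions. In particular, the ratio for weighted rank functions drops to $O(\log m\log(n\fr))$. For arbitrary real-valued non-negative submodular functions we obtain $O(\log m\log(nm\fr))$, and we show that the second occurrence of $m$ cannot be removed.
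\end{abstract}

\section{Introduction}

Consider a provider who builds up a service while its customers arrive. A component that has been installed stays installed, and only some combinations of components are allowed. Each customer benefits from the components present on her arrival, with diminishing returns. Installing early serves more customers, while waiting reveals which components are wanted. Awerbuch, Azar, Fiat and Leighton~\cite{AAFL96} studied this trade-off for coverage objectives under a cardinality constraint. Buchbinder, Naor, Ravi and Singh~\cite{BNRS12} formulated it for submodular objectives under a matroid constraint, and gave a polylogarithmic competitive ratio when the objectives are weighted rank functions.

Their work leaves two questions. One is whether a polylogarithmic ratio is possible for general submodular functions. The other is what the best ratio is, since their upper bound is a product of four logarithms and the lower bound of~\cite{AAFL96} is a product of two. This paper answers both.

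\subsection{Problem Setting, Main Result and Techniques}

Let $\M$ be a matroid of rank $r$ on a set $E$ of $m$ elements. Loops can never be chosen, so we assume there are none. In round $i=1,\dots,n$ the algorithm receives a value oracle for a submodular function $f_i:2^E\to\mathbb{R}_+$. It then chooses an independent set $F_i\supseteq F_{i-1}$, where $F_0=\emptyset$, and earns $f_i(F_i)$. The sequence is fixed by an oblivious adversary. The algorithm is \emph{$c$-competitive} if
\[
\Ex\Big[\sum_{i=1}^n f_i(F_i)\Big]\ \ge\ \frac{\OPT}{c},\qquad\text{where}\quad \OPT=\max_{O\text{ independent}}\ \sum_{i=1}^n f_i(O).
\]

Besides $n$, two parameters govern the problem. The first is the least integer $k\ge2$ such that $E$ can be covered by $k$ independent sets. Thus $k\le\max\{2,m\}$, and $k=\max\{2,\lceil m/r\rceil\}$ for a uniform matroid. The second is the range of the values. For $\rho\ge1$, call a non-negative submodular function $f$ \emph{$\rho$-bounded} if
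\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(B1)] $f(\{e\})\le\rho$ for all $e\in E$, and
\item[(B2)] every independent set $S$ has a subset $T$ with $f(T)\ge\max\{f(S),|T|\}$.
\end{enumerate}
Condition (B2) fixes the unit of value. It holds for every integer-valued function, and for every weighted rank function whose non-zero weights are at least $1$. Any sequence of non-negative submodular functions satisfies it after scaling (Lemma~\ref{lem:examples}). With $\log=\log_2$, put
\[
\Lambda=\log\Big(2+\frac{n\rho}{\log k}\Big),\qquad
\Gamma=\min\Big\{\,n,\ \Lambda\log\Big(1+\frac k\Lambda\Big)\Big\}.
\]

\begin{theorem}\label{thm:main}
The following hold for every matroid $\M$, every $n\ge1$ and every $\rho\ge1$, with absolute constants.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] There is a randomized algorithm that, given $n$ and $\rho$, is $O(\Gamma)$-competitive on sequences of $n$ $\rho$-bounded submodular functions. The functions need not be monotone. The algorithm uses $\mathrm{poly}(m,n,\log\rho)$ arithmetic operations and oracle calls.
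\item[(b)] Every randomized algorithm, regardless of its running time, has competitive ratio $\Omega(\Gamma)$. This holds even if each $f_i$ is a linear function with integer weights in $[0,\rho]$.
\end{enumerate}
\end{theorem}

We always have $\Gamma=O(\log k\log(2n\rho))$. This simpler expression is tight when $n\ge\log^2k$ and $\log(n\rho)\le\min\{\sqrt k,\,n/\log k\}$.

To compare with~\cite{BNRS12}, let $f_{\min}$ and $f_{\max}$ be the smallest and largest non-zero values $f_i(\{e\})$, and let $\fr=2f_{\max}/f_{\min}$. The main theorem of that paper gives the ratio $O(\log^2n\log m\log\fr)$ for weighted rank functions. Theorem~\ref{thm:main} and Lemma~\ref{lem:examples} give the following.

\begin{corollary}\label{cor:main}
Given $n$, $f_{\min}$ and $f_{\max}$, a randomized polynomial time algorithm achieves the ratio
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $O(\log k\cdot\log(n\fr))$ for weighted rank functions, and
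\item[(b)] $O(\log k\cdot\log(nr\fr))$ for arbitrary non-negative submodular functions.
\end{enumerate}
\end{corollary}

Section~\ref{sec:ext} shows that the factor $r$ in (b) cannot be dropped. In fact the bound of~\cite{BNRS12}, taken literally, fails for general monotone submodular functions. That section also treats unknown $n$ and $\rho$.

It is remarked in~\cite{BNRS12} that $\log m$ can be sharpened to $\log(m/r)$. Corollary~\ref{cor:main} confirms this for uniform matroids, but in general $k$ is needed in place of $m/r$. To see this, take the direct sum of a rank-one uniform matroid and a free matroid, each on $m/2$ elements. Here $m/r<2$, and yet Theorem~\ref{thm:main}(b) gives the lower bound $\Omega(\log m)$ already for $\rho=1$ and $n=\lceil\log m\rceil$.

\vspace{0.15cm}\noindent
{\bf Main Techniques.}
We keep the outline of~\cite{BNRS12}: guess a scale, grow a fractional solution at an exponential rate, and round it greedily. Three changes lead to the optimal bound.

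First, we replace the linear program by a \emph{score} for each element. The score accumulates the expected marginal value of the element with respect to a random set. There is one fractional solution for each dyadic range of scores, and all of them share the same scores. A single guess therefore covers both the weights and the number of rounds, which turns $\log n\log\fr$ into $\log(n\fr)$.

Second, we stop raising an element when a random sample of the fractional solution is likely to span it, rather than when it lies in a tight set. Both being unspanned and having a large marginal value become more likely as the sample shrinks. By Harris' inequality, greedy rounding then loses only a constant factor. This replaces the covering lemma of~\cite{BNRS12}, which costs a logarithm and is specific to rank functions.

Third, the exponential growth starts from a seed $\delta\approx\Lambda/k$ instead of $1/m^2$. The seed is never rounded. The score ranges are disjoint, so it is charged only once over all scales, and one random independent set chosen in advance pays for it.

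\subsection{Related results}

For online maximum coverage, Awerbuch et al.~\cite{AAFL96} obtained the ratio $O(\log n\log(m/r))$ and a matching lower bound. They already select options with exponentially growing probabilities. Our lower bound extends theirs to every matroid and all parameter values, using the standard devices of random elimination and geometrically growing stages. For general monotone submodular functions, the best earlier result that we know is by Devanur, Dughmi, Schwartz, Sharma and Singh~\cite[Appendix~E]{DDSSS13}. They approximate each function by a coverage function and apply~\cite{BNRS12}, which costs a further factor of $O(\sqrt m\log m)$.

Our rounding uses two ideas from contention resolution. The combination of a correlation inequality with marginal values taken in a fixed order comes from Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ14}. Singling out the elements that a random sample is likely to span comes from Feldman, Svensson and Zenklusen~\cite{FSZ16}. In those works the fractional point is known in advance. Feldman, Kehne, Levin and Sarkar~\cite{FKLS26} round a point that changes over time, but their schemes may remove elements.

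Gupta and Levin~\cite{GL20} study the covering counterpart of the problem, in which each arriving submodular function must be fully covered at small cost. In the no-regret model of Golovin, Krause and Streeter~\cite{GKS14}, functions also arrive online, but a new independent set may be chosen in every round.

\section{Preliminaries}

We number the elements as $E=\{1,\dots,m\}$ and write $S_{<e}=\{e'\in S:e'<e\}$. The rank function of $\M$ is $r(\cdot)$, and $\spn(S)=\{e:r(S+e)=r(S)\}$. For $e\notin S$ let $f(e\mid S)=f(S+e)-f(S)$. Submodularity means that $f(e\mid S)$ is non-increasing in $S$. We put $\hat f(S)=\max_{T\subseteq S}f(T)$, which equals $f(S)$ for monotone $f$. A \emph{weighted rank function} maps $S$ to the largest weight of a subset of $S$ that is independent in some matroid, for given non-negative weights.

For $x\in[0,1]^E$, let $x(S)=\sum_{e\in S}x_e$, and let $R(x)$ contain each $e$ independently with probability $x_e$. The \emph{density} of $\M$ is $\kappa=\max_{S\ne\emptyset}|S|/r(S)$. By Edmonds' matroid partition theorem~\cite{E65}, $k=\max\{2,\lceil\kappa\rceil\}$, and a partition of $E$ into $k$ independent sets can be found in polynomial time.

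\begin{fact}\label{fact:sub}
Let $f$ be non-negative and submodular.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] {\rm\cite{FMV11}} If $T$ is a uniformly random subset of $S$, then $\Ex f(T)\ge\hat f(S)/4$.
\item[(b)] {\rm\cite{BFNS14}} If a random set $V$ contains each element with probability at most $p$, then $\Ex f(T\cup V)\ge(1-p)f(T)$ for every fixed $T$.
\item[(c)] {\rm\cite{CCPV11}} The function $t\mapsto\Ex f(R(t\one))$ is concave on $[0,1]$.
\item[(d)] {\rm\cite{CVZ10}} Given $x$ as a convex combination of independent sets, swap rounding produces in polynomial time, without access to $f$, a random independent set $I$ with $\Ex f(I)\ge\Ex f(R(x))$.
\end{enumerate}
\end{fact}

\begin{fact}[Harris~\cite{H60}]\label{fact:harris}
If $X$ and $Y$ are bounded, coordinatewise non-decreasing functions of a finite family of independent real random variables, then $\Ex[XY]\ge\Ex[X]\,\Ex[Y]$.
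\end{fact}

We measure the value of an element against the elements that precede it. Define
\[
d_{i,e}(V)=\max\{0,\ f_i(e\mid V_{<e})\}.
\]
This is non-increasing in $V$, depends only on $V_{<e}$, and lies in $[0,f_i(\{e\})]$.

\begin{lemma}\label{lem:marg}
For all sets $S$ and $V$ we have $f_i(S\cup V)\le f_i(\emptyset)+\sum_{e\in S\cup V}d_{i,e}(V)$. If $S\subseteq V$, then also $\hat f_i(S)\ge f_i(\emptyset)+\sum_{e\in S}d_{i,e}(V)$.
\end{lemma}
\begin{proof}
Every set $T$ satisfies $f_i(T)=f_i(\emptyset)+\sum_{e\in T}f_i(e\mid T_{<e})$. For $T=S\cup V$, each summand is at most $d_{i,e}(V)$. For $S\subseteq V$ and $T=\{e\in S:d_{i,e}(V)>0\}$, each summand is at least $d_{i,e}(V)$.
\end{proof}

\begin{lemma}\label{lem:examples}
A non-negative submodular function $f$ satisfies (B2) in each of the following cases: (i) it is integer-valued; (ii) it is a weighted rank function whose non-zero singleton values are at least $1$; (iii) its non-zero singleton values are at least $r$.
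\end{lemma}
\begin{proof}
Let $S$ be independent and let $T\subseteq S$ be inclusion-minimal with $f(T)\ge f(S)$. We show that $f(T)\ge|T|$, and may assume $T\neq\emptyset$. By minimality, $f(e\mid T_{<e})\ge f(e\mid T-e)>0$ for all $e\in T$. In case (i) each of these marginals is at least $1$. In case (ii), minimality forces $T$ to be independent in the matroid defining $f$ and to have no element of weight zero. Hence $f(T)=\sum_{e\in T}f(\{e\})\ge|T|$. In case (iii), the first element $e$ of $T$ satisfies $f(T)\ge f(\{e\})>0$, so $f(T)\ge r\ge|T|$.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main}(a) by scaling $f_{\min}$ to $1$ in part (a) and to $r$ in part (b). This gives $\rho=\fr/2$ and $\rho=r\fr/2$, respectively.

\section{Scores and the Fractional Algorithm}\label{sec:frac}

Fix a seed $\delta\in[1/k,1/2]$ and let $\eta=\ln(1+\frac1{2\delta})\ge\ln2$. The algorithm keeps a score $s_e$ for each element and a vector $x^j\in[0,1/2]^E$ for each \emph{level} $j=0,1,2,\dots$. Level $j\ge1$ responds to scores in the window $[a_j,2a_j]$, where $a_j=2^{j-1}\log k$. Let $w_j(s)$ be the length of $[0,s]\cap[a_j,2a_j]$, and define
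\[
\phi_j(s)=\delta\Big(\exp\Big(\frac{\eta\,w_j(s)}{a_j}\Big)-1\Big)\quad(j\ge1),\qquad
\phi_0(s)=\begin{cases}0&\text{if }s=0,\\ 1/2&\text{if }s>0.\end{cases}
\]
For $j\ge1$, the function $\phi_j$ rises from $0$ at $s=a_j$ to $1/2$ at $s=2a_j$. Level $0$ takes care of small scores.

\subsection{Online Algorithm for the Fractional Solutions}

\algbox{
{\bf Fractional Algorithm:}
\begin{itemize}\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item Initially all $s_e$ and $x^j_e$ are $0$, and every element is \emph{open} on every level. At all times, $v_e$ denotes $\max\{\delta,\max_jx^j_e\}$.
\item When $f_i$ arrives, let $\epsilon_i=\frac{1}{8m^2}\max_ef_i(\{e\})$. For $e=1,\dots,m$, in this order:
\begin{enumerate}\setlength{\itemsep}{1pt}
\item Compute an estimate $\tilde g$ of $g_{i,e}=\Ex\,d_{i,e}(R(v))$. Let $u_{i,e}=\tilde g$ if $\tilde g\ge1/8$, and $u_{i,e}=0$ otherwise. Set $s_e\gets s_e+u_{i,e}$.
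\item For each level $j$ on which $e$ is open and $x^j_e<\phi_j(s_e)$, compute an estimate $\tilde q$ of $q=\Pr[e\in\spn(R(x^j))]$. If $\tilde q\ge3/8$, \emph{close} $e$ on level $j$ permanently. Otherwise \emph{raise} $x^j_e$ to $\phi_j(s_e)$.
\end{enumerate}
\end{itemize}}

Call a run \emph{accurate} if all its estimates satisfy $g_{i,e}-\epsilon_i\le\tilde g\le g_{i,e}$ and $|\tilde q-q|\le1/8$. We take for $\tilde q$ an empirical mean, and for $\tilde g$ an empirical mean minus $\epsilon_i/2$. Since $0\le d_{i,e}\le8m^2\epsilon_i$, Hoeffding's inequality shows that $O(m^4\log(t+1))$ fresh samples make the $t$-th estimate fail with probability at most $1/(4t^2)$. So the run is accurate with probability at least $1/2$.

By (B1), scores never exceed $n\rho$. Let $J=\lceil\Lambda\rceil$. For $j>J$ we have $a_j\ge2^\Lambda\log k>n\rho$, so $x^j$ stays zero. Hence the running time is polynomial. The algorithm itself does not use $n$ or $\rho$.

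For the rest of this section we fix an accurate run. It has the following properties.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(P1)] While $e$ is open on level $j$, we have $x^j_e=\phi_j(s_e)$ at the end of each round.
\item[(P2)] When $x^j_e$ is raised we have $q\le1/2$, and when $e$ is closed we have $q\ge1/4$.
\item[(P3)] $u_{i,e}\le g_{i,e}\le u_{i,e}+1/8+\epsilon_i$.
\end{enumerate}
Write $x^j_i=(x^j_{i,e})_e$ and $v_i=(v_{i,e})_e$ for the vectors at the end of round $i$. From now on $x^j$ and $s_e$ denote final values unless stated otherwise. The coordinates preceding $e$ do not change in round $i$ after $e$ is processed, so
\begin{equation}\label{eq:g}
g_{i,e}=\Ex\,d_{i,e}(R(v_i)).
\end{equation}
The \emph{gain} of level $j$ and the gain of the seed are
\[
G_j=\sum_{i=1}^n\sum_{e\in E}x^j_{i,e}\,g_{i,e},\qquad
B=\sum_{i=1}^n\Big(f_i(\emptyset)+\delta\sum_{e\in E}g_{i,e}\Big).
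\]

\begin{theorem}\label{thm:frac}
Every accurate run satisfies $\OPT\le260\log k\cdot G_0+40\eta\big(B+\sum_{j=1}^JG_j\big)$.
\end{theorem}

Let $O$ be an optimal independent set. The proof has three steps. We bound $\OPT$ by the gains and the scores of $O$. We then show that high scores in $O$ force the fractional solutions to be large. Finally we show that large fractional solutions have large gains.

\begin{lemma}[\textbf{Scores Bound the Optimum}]\label{lem:dual}
$\frac14\OPT\le B+\sum_{j=0}^JG_j+\sum_{e\in O}s_e$.
\end{lemma}
\begin{proof}
By (B2), choose $T_i\subseteq O$ with $f_i(T_i)\ge\max\{f_i(O),|T_i|\}$. Let $V=R(v_i)$. Each element lies in $V$ with probability at most $1/2$, and $d_{i,e}(V)$ is independent of the event $e\in V$. Fact~\ref{fact:sub}(b), Lemma~\ref{lem:marg} and (\ref{eq:g}) give
\[
\tfrac12f_i(T_i)\ \le\ \Ex f_i(T_i\cup V)\ \le\ f_i(\emptyset)+\sum_{e\in E}v_{i,e}g_{i,e}+\sum_{e\in T_i}g_{i,e}.
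\]
By (P3), the last sum is at most $\sum_{e\in O}u_{i,e}+\frac18f_i(T_i)+m\epsilon_i$. Also $v_{i,e}\le\delta+\sum_jx^j_{i,e}$. We move $\frac18f_i(T_i)$ to the left, use $f_i(T_i)\ge f_i(O)$, and sum over $i$. This yields
\[
\tfrac38\OPT\ \le\ B+\sum_{j=0}^JG_j+\sum_{e\in O}s_e+m\sum_i\epsilon_i.
\]
Singletons are independent, so $m\sum_i\epsilon_i\le\frac1{8m}\sum_e\sum_if_i(\{e\})\le\frac18\OPT$.
\end{proof}

Let $O_0=\{e\in O:s_e>0\}$, and let $O_j=\{e\in O:s_e\ge2a_j\}$ for $j\ge1$. Thus $\phi_j(s_e)=1/2$ for all $e\in O_j$ and all $j\ge0$.

\begin{lemma}[\textbf{Size Lemma}]\label{lem:size}
For every $j\ge0$ we have $|O_j|\le4x^j(E)$.
\end{lemma}
\begin{proof}
Let $R=R(x^j)$ and $e\in O_j$. If $e$ is still open on level $j$, then $x^j_e=1/2$ by (P1). If it was closed, then it was spanned with probability at least $1/4$ at that moment by (P2), and the vector has only grown since. In both cases $\Pr[e\in\spn(R)]\ge1/4$. As $O$ is independent, $|O\cap\spn(R)|\le r(R)\le|R|$. Taking expectations proves the lemma.
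\end{proof}

\begin{lemma}[\textbf{Growth Lemma}]\label{lem:growth}
We have $x^0(E)\le8G_0$ and $\sum_{j=1}^Ja_j\,x^j(E)\le\eta\big(B+\sum_{j=1}^JG_j\big)$.
\end{lemma}
\begin{proof}
The variable $x^0_e$ is raised at most once. If this happens in round $i$, then by (P1) the score of $e$ first becomes positive in that round. Hence $g_{i,e}\ge u_{i,e}\ge1/8$, and so $x^0_e\le8x^0_{i,e}g_{i,e}$. Summing over $e$ gives the first claim.

Now let $j\ge1$, and suppose that $x^j_e$ is raised in round $i$, in which the score of $e$ moves from $s$ to $s'$. By (P1) the variable moves from $\phi_j(s)$ to $\phi_j(s')$. Let $\Delta=w_j(s')-w_j(s)$, so that $\Delta\le u_{i,e}\le g_{i,e}$. Then
\[
x^j_{i,e}-x^j_{i-1,e}=(x^j_{i,e}+\delta)\big(1-\exp(-\eta\Delta/a_j)\big)\le\frac{\eta}{a_j}\big(x^j_{i,e}\,g_{i,e}+\delta\Delta\big).
\]
Summing over $i$ and $e$ gives $a_jx^j(E)\le\eta\big(G_j+\delta\sum_ew_j(s_e)\big)$. The windows have disjoint interiors, so $\sum_jw_j(s_e)\le s_e\le\sum_ig_{i,e}$. Therefore $\delta\sum_j\sum_ew_j(s_e)\le B$, and the second claim follows by summing over $j$.
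\end{proof}

\begin{proofof}{Theorem~\ref{thm:frac}}
Every $s>0$ satisfies $s\le2\log k+\sum_{j\ge1:\,2a_j\le s}2a_j$. This is clear for $s<2a_1=2\log k$. For $2a_t\le s<2a_{t+1}$, the right side equals $2a_{t+1}$. Lemmas~\ref{lem:size} and~\ref{lem:growth} now give
\[
\sum_{e\in O}s_e\ \le\ 2\log k\cdot|O_0|+\sum_{j=1}^J2a_j|O_j|\ \le\ 64\log k\cdot G_0+8\eta\Big(B+\sum_{j=1}^JG_j\Big).
\]
Substitute this into Lemma~\ref{lem:dual}, and use $\log k\ge1$ and $8\eta+1\le10\eta$.
\end{proofof}

\section{Randomized Rounding Algorithm}\label{sec:round}

We now turn each gain into actual reward. The following procedure rounds one level. It simulates the Fractional Algorithm on all levels, and its own random choices have no effect on that simulation.

\algbox{
{\bf Rounding Algorithm for Level $j$:}
\begin{itemize}\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item For each $e$, independently draw a uniform threshold $U_e\in[0,1)$ and toss a fair coin. Set $K\gets\emptyset$.
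\item Run the Fractional Algorithm. When $x^j_e$ is raised from a value at most $U_e$ to a value above $U_e$, add $e$ to $K$ if $K+e$ is independent.
\item Hold the set $F$ of those elements of $K$ whose coin shows heads.
\end{itemize}}

The coins are needed only for non-monotone functions. The set $F$ is independent and never shrinks. Let $\ALG_j$ be the expected reward of this procedure.

The seed is paid for by the \emph{Static Algorithm}. Before the first round it applies swap rounding to the point $\frac1{2k}\one$, and it keeps the result throughout. A partition of $E$ into $k$ independent sets, together with the empty set, supplies the required convex combination. Let $\STAT$ be the expected reward of the Static Algorithm.

\begin{theorem}\label{thm:round}
For every $\delta\in[1/k,1/2]$,
\[
\OPT=O\Big(\log k\cdot\ALG_0+\eta\sum_{j=1}^J\ALG_j+\eta\,\delta k\cdot\STAT\Big).
\]
\end{theorem}

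\begin{lemma}[\textbf{Rounding Lemma}]\label{lem:round}
Conditioned on any accurate run of the Fractional Algorithm, the Rounding Algorithm for level $j$ has expected reward at least $G_j/8$.
\end{lemma}
\begin{proof}
Fix the run. The thresholds are still independent and uniform. For a vector $y$ let $R_y=\{e:U_e<y_e\}$, which is distributed as $R(y)$. Fix a round $i$, let $K_i$ be the set $K$ at its end, and put $V=R_{v_i}$. Since $x^j_i\le v_i$, we have $K_i\subseteq V$.

Consider an element $e$ with $x^j_{i,e}>0$. Among the raises of $x^j_e$ in rounds $1,\dots,i$, take the last, and let $y$ be the vector of level $j$ just before it. Let $X$ be the indicator of the event $e\notin\spn(R_y-e)$. By (P2), $\Ex X\ge1/2$.

Suppose that $U_e<x^j_{i,e}$ and $X=1$. Then $x^j_e$ passes $U_e$ in that last raise or in an earlier one. At that moment $K\subseteq R_y-e$, so $K+e$ is independent and $e$ is added. Therefore
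\[
\one[e\in K_i]\ \ge\ \one[U_e<x^j_{i,e}]\cdot X.
\]
Neither $X$ nor $d_{i,e}(V)$ depends on $U_e$. Both are non-decreasing in the other thresholds, because increasing a threshold can only shrink $R_y$ and $V$. By Fact~\ref{fact:harris} and (\ref{eq:g}),
\[
\Ex\big[\one[e\in K_i]\,d_{i,e}(V)\big]\ \ge\ x^j_{i,e}\,\Ex\big[X\,d_{i,e}(V)\big]\ \ge\ \tfrac12\,x^j_{i,e}\,g_{i,e}.
\]
Summing over $e$ and applying Lemma~\ref{lem:marg} gives $\Ex\hat f_i(K_i)\ge\frac12\sum_ex^j_{i,e}g_{i,e}$. Given $K_i$, the set $F_i$ is a uniformly random subset of it. So $\Ex f_i(F_i)\ge\frac14\Ex\hat f_i(K_i)$ by Fact~\ref{fact:sub}(a). It remains to sum over $i$.
\end{proof}

\begin{lemma}\label{lem:static}
Every run satisfies $B\le4\delta k\cdot\STAT$. Moreover, $\OPT\le4k\cdot\STAT$.
\end{lemma}
\begin{proof}
Let $\Phi(t)=\sum_i\Ex f_i(R(t\one))$. By Fact~\ref{fact:sub}(d), $\STAT\ge\Phi(\frac1{2k})$. By Fact~\ref{fact:sub}(c) and $\Phi(0)\ge0$, the ratio $\Phi(t)/t$ is non-increasing. Using Fact~\ref{fact:sub}(a), we get for every $t\in[1/k,1]$ that
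\begin{equation}\label{eq:static}
\sum_i\Ex\hat f_i(R(t\one))\ \le\ 4\Phi(t/2)\ \le\ 4tk\,\Phi\big(\tfrac1{2k}\big)\ \le\ 4tk\cdot\STAT.
\end{equation}
For $t=1$ the left side is at least $\OPT$, which proves the second claim.

For the first claim let $D=R(\delta\one)$. Since $v_i\ge\delta\one$, we have $g_{i,e}\le\Ex\,d_{i,e}(D)$. By Lemma~\ref{lem:marg},
\[
f_i(\emptyset)+\delta\sum_eg_{i,e}\ \le\ \Ex\Big[f_i(\emptyset)+\sum_{e\in D}d_{i,e}(D)\Big]\ \le\ \Ex\hat f_i(D).
\]
Sum over $i$ and apply (\ref{eq:static}) with $t=\delta$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:round}}
Let $Z$ be the indicator that the run is accurate, so that $\Ex Z\ge1/2$. Rewards are non-negative, so Lemma~\ref{lem:round} gives $\Ex[ZG_j]\le8\ALG_j$. Multiply the inequality of Theorem~\ref{thm:frac} by $Z$, take expectations, and bound $B$ by Lemma~\ref{lem:static}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}(a)}
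We give an $O(n)$-competitive algorithm and an $O(\Lambda\log(1+k/\Lambda))$-competitive one. Knowing $n$ and $\rho$, we run the one with the better bound.

The first picks a uniformly random round $i$ and holds the empty set until then. In round $i$ it selects an independent set that maximizes $f_i$ up to a constant factor, which is possible in polynomial time~\cite{LMNS09}. Its expected reward is $\Omega(\frac1n\sum_if_i(O))$.

For the second, suppose first that $\Lambda>k/2$. Then $\Lambda\log(1+k/\Lambda)\ge k/2$, and the Static Algorithm suffices by Lemma~\ref{lem:static}. Otherwise set $\delta=\Lambda/k\in[1/k,1/2]$, so that $\eta\le\log(1+k/\Lambda)$. With probability $1/3$ each, run the Static Algorithm, round level $0$, or round a uniformly random level in $\{1,\dots,J\}$. Since $\delta k=\Lambda$ and $J\le2\Lambda$, Theorem~\ref{thm:round} bounds the competitive ratio by $O(\log k+\eta\Lambda)$. Finally, $\log k\le\Lambda\log(1+k/\Lambda)$ by Bernoulli's inequality, as $\Lambda\ge1$.
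\end{proofof}

\section{A Matching Lower Bound for Every Matroid}\label{sec:lb}

Let $S$ be a set attaining the density $\kappa$, and let $r_0=r(S)$, so that $|S|=\kappa r_0$. Let $h,\ell\ge1$ be integers with
\begin{equation}\label{eq:hl}
\ell\,2^{h-1}\le\kappa,
\end{equation}
and put $p=2^{h-1}/\kappa\le1/\ell$.

The construction has independent \emph{stages} $j=0,\dots,\ell-1$, each with \emph{phases} $t=1,\dots,h$. The set $A_{j,1}$ contains each element of $S$ independently with probability $p$. The set $A_{j,t+1}$ is a uniformly random subset of $A_{j,t}$. A \emph{player} sees these sets in lexicographic order and grows an independent set. Let $F_{j,t}$ be its set at the end of phase $(j,t)$, which depends only on its coins and the sets seen so far. For $0\le b<\ell$, its profit up to stage $b$ and the corresponding offline optimum are
\[
P_b=\sum_{j\le b}2^j\sum_{t=1}^h|F_{j,t}\cap A_{j,t}|,\qquad
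P^*_b=\max_{O\text{ independent}}\ \sum_{j\le b}2^j\sum_{t=1}^h|O\cap A_{j,t}|.
\]

\begin{lemma}\label{lem:game}
We have $\Ex P^*_b\ge2^bhr_0/2$ for every $b$. Every player satisfies $\sum_{b=0}^{\ell-1}2^{-b}\,\Ex P_b\le8r_0$.
\end{lemma}
\begin{proof}
The set $A=A_{b,h}$ contains each element of $S$ independently with probability $1/\kappa$. The elements $e\in A$ with $e\notin\spn(A-e)$ form an independent set. Hence
\[
\Ex\,r(A)\ \ge\ \frac1\kappa\sum_{e\in S}\Pr[e\notin\spn(A)].
\]
By the definition of $\kappa$ we also have $|\spn(A)|\le\kappa\,r(A)$, and so
\[
\Ex\,r(A)\ \ge\ \frac1\kappa\sum_{e\in S}\Pr[e\in\spn(A)].
\]
Adding the two bounds gives $\Ex\,r(A)\ge r_0/2$. A maximal independent subset of $A$ earns $2^br(A)$ in each phase of stage $b$. This proves the first claim.

For the second claim, condition on a history up to the end of phase $(j,t)$ in which the player adds $e\in S$ during that phase. The element lies in $A_{j,t'}$ with probability at most $2^{t-t'}$ for $t'\ge t$. It lies in $A_{j',t'}$ with probability $p\,2^{1-t'}$ for $j'>j$. So its expected contribution to $P_b$ is zero for $b<j$, and for $b\ge j$ it is at most
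\[
2\cdot2^j+2p\sum_{j<j'\le b}2^{j'}\ \le\ 2^{j+1}+2^{b+2}p.
\]
Its expected contribution to $\sum_b2^{-b}P_b$ is therefore at most $4+4p\ell\le8$. The player adds at most $r_0$ elements of $S$, and other elements contribute nothing.
\end{proof}

We turn the construction into an input as follows. Let $W$ be the largest power of two that is at most $\rho$. Phase $(j,t)$ consists of $\max\{1,2^j/W\}$ copies of the linear function $T\mapsto\min\{2^j,W\}\cdot|T\cap A_{j,t}|$. Let $\sigma_b$ be the random sequence formed by stages $0,\dots,b$. Its optimum is $P^*_b$, and its length is at most $h\ell+h2^{\ell+1}/\rho$.

An online algorithm run on $\sigma_{\ell-1}$ defines a player. Its reward on the prefix $\sigma_b$ is at most $P_b$, because its set only grows within a phase. If it is $c_b$-competitive on all realizations of $\sigma_b$, then $\Ex P_b\ge\Ex P_b^*/c_b$. Lemma~\ref{lem:game} then gives
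\begin{equation}\label{eq:harm}
\sum_{b=0}^{\ell-1}\frac1{c_b}\ \le\ \frac{16}{h}.
\end{equation}
This also applies to an algorithm that is told $n$, provided each $\sigma_b$ has length at most $n$ and is padded to length $n$ with zero functions.

\vspace{0.2cm}
\begin{proofof}{Theorem~\ref{thm:main}(b)}
Since $\Gamma\le\min\{n,2k\}$, we may assume $n\ge8$ and $k\ge3$. Then $\kappa>k-1$. Define
\[
\lambda=\min\{\Lambda,k\},\quad H=\log\Big(1+\frac k\lambda\Big),\quad
h=\Big\lfloor\min\Big\{H,\frac n8\Big\}\Big\rfloor,\quad
\ell=\max\Big\{1,\Big\lfloor\min\Big\{\frac\lambda3,\frac n{2h}\Big\}\Big\rfloor\Big\}.
\]
Note that $H\ge1$ and $h\ge1$. We verify (\ref{eq:hl}) and the two inequalities $h\ell\le n/2$ and $2^{\ell+2}\le n\rho/h$. The latter two ensure that the sequences have length at most $n$.

If $\ell=1$, both inequalities follow from $h\le n/8$. Also $2^{h-1}\le(1+k)/2\le k-1<\kappa$.

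If $\ell\ge2$, then $h\ell\le n/2$ and $\lambda\ge3\ell$ by the definition of $\ell$. From $2^h\le1+k/\lambda\le2k/\lambda$ we get $\ell2^{h-1}\le k/3\le\kappa$, and also $h\le\log k$. Hence
\[
\frac{n\rho}h\ \ge\ \frac{n\rho}{\log k}\ =\ 2^\Lambda-2\ \ge\ 2^{3\ell}-2\ \ge\ 2^{\ell+2}.
\]

By (\ref{eq:harm}), every algorithm has ratio at least $h\ell/16$. It remains to compare $h\ell$ with $\Gamma$. If $H\ge n/8$, then $h\ell\ge n/16$. Otherwise $h\ge H/2$ and $\ell\ge\frac12\min\{\lambda/3,\,n/(2h)\}$, so $h\ell\ge\min\{\lambda H/12,\,n/4\}$. Finally, $\Lambda\log(1+k/\Lambda)\le2\lambda H$. This is immediate for $\Lambda\le k$. For $\Lambda>k$, the left side is at most $2k=2\lambda H$. Thus $h\ell\ge\Gamma/24$ in all cases.
\end{proofof}

\section{Extensions}\label{sec:ext}

We close with two complements to Theorem~\ref{thm:main}. The first concerns the parameter $\fr$, and the second concerns algorithms that are not told $n$ and $\rho$.

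\subsection*{Singleton values do not suffice for general functions}

A general submodular function can have marginal values far below its singleton values. The next theorem shows that this has a real cost.

\begin{theorem}\label{thm:single}
Let $z\ge4$ be an integer, and let $\M$ be the uniform matroid of rank $r=4^z$ on $m=r^2$ elements. Every algorithm has ratio $\Omega(\log^2m)$ on sequences of $n=z^2$ monotone submodular functions with $\fr\le4$.
\end{theorem}
\begin{proof}
Use the construction of Section~\ref{sec:lb} with $S=E$, $\kappa=r_0=r$ and $h=\ell=z$. Condition (\ref{eq:hl}) holds. Let phase $(j,t)$ be a single round with the monotone submodular function
\[
T\ \mapsto\ \min\{1,|T|\}+2^{j-z}\,|T\cap A_{j,t}|.
\]
Its singleton values lie in $[1,2]$. If all functions after stage $b$ are replaced by zero, the optimum is at least $2^{-z}P^*_b$, and the algorithm earns at most $z^2+2^{-z}P_b$. So a $c$-competitive algorithm satisfies $\Ex P^*_b/c\le2^zz^2+\Ex P_b$ for all $b$. Multiply by $2^{-b}$ and sum over $b$. Lemma~\ref{lem:game} and $z^2\le2^z$ give
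\[
\frac{z^2r}{2c}\ \le\ 2^{z+1}z^2+8r\ \le\ 10r.
\]
Hence $c\ge z^2/20$, where $z=\frac14\log m$.
\end{proof}

For these parameters Corollary~\ref{cor:main}(b) gives $O(\log^2m)$, so it is tight. The expression $\log^2n\log m\log\fr$ is only $O(\log m\,(\log\log m)^2)$.

\subsection*{Unknown $n$ and $\rho$}

As in~\cite[Section~5]{BNRS12}, we can guess the level from an infinite distribution. We still assume (B2), so for integer-valued functions no information about the sequence is needed. Here $J=\lceil\Lambda\rceil$ is computed from the true $n$ and $\rho$.

\begin{theorem}\label{thm:unknown}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] Let $\pi_1\ge\pi_2\ge\dots>0$ sum to $1$. There is an algorithm that is given neither $n$ nor $\rho$ and is $O(\log k/\pi_J)$-competitive. In particular, for each fixed $\epsilon>0$ the ratio $O(\log k\cdot\Lambda\log^{1+\epsilon}(2\Lambda))$ is achievable in polynomial time.
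\item[(b)] Let $k\ge4$. Suppose that an algorithm that is not given $n$ is $c(J)$-competitive on all sequences of linear functions with weights in $\{0,1\}$, where $c$ is non-decreasing. Then $\sum_{j=2}^{\lfloor\sqrt k\rfloor}1/c(j)=O(1/\log k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), set $\delta=1/k$, so that $\eta\le\log k$. Run the Static Algorithm with probability $1/3$, round level $0$ with probability $1/3$, and round level $j\ge1$ with probability $\pi_j/3$. Each of the terms in Theorem~\ref{thm:round} has coefficient $O(\log k)$ and is chosen with probability at least $\pi_J/3$. This gives the ratio. For the explicit bound, take $\pi_j$ proportional to $1/(j\log^{1+\epsilon}(2j))$.

For (b), take $\rho=1$, $h=\lfloor\frac12\log k\rfloor$ and $\ell=\lfloor\sqrt k\rfloor$. Then $\ell2^{h-1}\le k/2\le\kappa$. The sequence $\sigma_b$ has length less than $h2^{b+1}\le2^b\log k$, so its value of $J$ is at most $b+2$. Now apply (\ref{eq:harm}) with $c_b=c(b+2)$.
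\end{proof}

The series $\sum_j1/(j\log j)$ diverges. So part (b) rules out a ratio of $O(\log k\cdot\Lambda\log(2\Lambda))$ with a constant independent of $k$, and the $\epsilon$ in part (a) cannot be set to zero.

\end{document}
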